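\documentclass[draftclsnofoot, onecolumn, 12pt]{IEEEtran}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Lib}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rus}{R^{\star}_{\mathrm{us}}}
\newcommand{\Rs}{R^{\star}_{\mathrm{s}}}
\newcommand{\Rany}{R^{\star}_{\mathrm{any}}}
\newcommand{\RLB}{R_{\mathrm{LB}}}
\newcommand{\RMAN}{R_{\mathrm{MAN}}}

\title{Selfish Coded Caching: The Exact Trade-Off with Uncoded Placement and a Bounded Loss with Coded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
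A user caches selfishly if its cache depends only on files that it may request. How much does this cost in coded caching? Brunero and Elia studied the symmetric setting in which each file interests $\alpha = \delta K$ of the $K$ users and each cache holds a fraction $\gamma$ of the library. For uncoded selfish placement they proved a converse that keeps the coding gain below $1/(1-\delta)$, and they matched it for special demands. We first give an explicit delivery scheme that achieves their bound for every demand, which determines the exact memory-load trade-off under uncoded selfish placement. We then remove the assumption of uncoded placement and find that the conclusion is reversed. For all $\alpha<K$, all class sizes and all $\gamma\le\delta$, the optimal selfish load and the optimal unrestricted load both lie between $1/4$ and $9/2$ times $K(1-\gamma/\delta)/(K\gamma+1)$. The selfish coding gain therefore grows linearly with $K$, and no unselfish scheme improves on the best selfish scheme by more than a factor of $18$. For small $\delta$ and large caches we also find the sharp leading constant of the selfish load.
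\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} cache can reduce the traffic on a shared link in two ways. It can hold content that its owner later requests, and it can hold content that other users request, which lets the server address several users with one coded message. The second mechanism is the basis of the coded caching scheme of Maddah-Ali and Niesen (MAN)~\cite{MAN}. With $K$ users, each storing a fraction $\gamma$ of the library, that scheme has coding gain $K\gamma+1$. When there are at least as many files as users, it is optimal under uncoded placement~\cite{WTP,YMA}, and it is within a factor of about two of the unrestricted optimum~\cite{YMA2}.

These results assume that any user may request any file. When each user has its own \emph{File Demand Set (FDS)}, the MAN scheme asks users to store files that they will never want. A \emph{selfish} placement forbids this.

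\subsection{Earlier Work on Heterogeneous Profiles and Selfish Caching}

Chang and Wang~\cite{CW} showed that selfish placement can be strictly suboptimal already for two users; the two-user problem is studied further in~\cite{CWP}. Schemes and constant-gap results are known for groups of users with common and private files~\cite{WP,BE2}, and for demand sets arranged on a ring~\cite{WCKC}.

The closest work is that of Brunero and Elia~\cite{BE}, who introduced the symmetric $(K,\alpha,f)$ FDS structure. It has one class of $f$ files for each set of $\alpha$ users. Their main theorem is a lower bound $\RLB$ on the worst-case load under uncoded and selfish placement. It implies that the coding gain is less than $1/(1-\delta)$, where $\delta=\alpha/K$, so that the MAN scheme can be better by an unbounded factor. They achieved $\RLB$ for demands in which the $\alpha$ users of one class request distinct files of that class, and for circular demands in three small cases. They left general demands open, and they did not treat coded placement. We know of no later work that settles either question.

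\subsection{Two Obstacles to Multicasting under Selfish Placement}

Under uncoded selfish placement, the set of users that cache a requested subfile depends on the request. Different demands thus produce non-isomorphic index coding problems. We show that this obstacle can be overcome: a single linear map, chosen before the demands are known, solves all of these problems within the load $\RLB$.

The second obstacle is that $K-\alpha+1$ users can be ordered so that each requests a file of no interest to those before it. With uncoded selfish caches, no coding among these users helps. With coded caches, however, a user can recover a file of one class from data of other classes. The server can then replace an unfavorable demand by one that is evenly spread over the users.

\subsection{Main Contributions}

\begin{itemize}
\item We prove that the converse of~\cite{BE} is the exact trade-off under uncoded selfish placement, for all parameters (Theorem~\ref{thm:uncoded}).
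\item We determine, within universal constants, the optimal load under arbitrary selfish placement and the optimal load under unrestricted placement (Theorem~\ref{thm:coded}). They have the same order. The unbounded loss found in~\cite{BE} therefore requires the placement to be both selfish and uncoded.
\item We prove a stronger converse for arbitrary selfish placement, which is asymptotically exact for small $\delta$ and large caches (Theorem~\ref{thm:sharp}).
\end{itemize}

Several of our tools have precedents. The linear map behind Theorem~\ref{thm:uncoded} is of the type used by Kalai for hyperconnectivity~\cite{Kalai} and developed for hypergraphs in~\cite{Pikhurko}. Similar multilinear constructions appear in regenerating codes~\cite{EM,DLW}. In caching, Wan, Wei, Cheng and Caire~\cite{WWCC} recently used determinants to meet an acyclic index coding bound in a different problem, namely multi-access caching with a fixed cyclic placement. Our first coded placement borrows the symmetric-matrix idea of minimum-bandwidth regenerating codes~\cite{RSK}. Our second applies MAN delivery to linear combinations of files, as is done in~\cite{WSJTC,YT}. The converses start from the successive decoding argument of~\cite{YMA,YMA2}.

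\subsection{Paper Outline}

Section~\ref{sec:model} gives the model and a motivating example, and Section~\ref{sec:results} states the results. Section~\ref{sec:uncoded} constructs the optimal delivery for uncoded placement. Section~\ref{sec:coded} presents two coded selfish placements, and Section~\ref{sec:converse} proves the converses. Section~\ref{sec:conclusion} concludes. The appendices recall the converse of~\cite{BE} and carry out the memory-sharing estimates.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $[a:b]=\{a,\dots,b\}$, and we set $\binom{n}{k}=0$ for $k>n$. Entropies are divided by the file size, so that a file has entropy $1$. Throughout, $\mathbb{F}$ is a finite field of characteristic two containing distinct elements $a_1,\dots,a_K$. Files are viewed as vectors over $\mathbb{F}$, long enough for all the splittings that we use.

\section{System Model}\label{sec:model}

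A server holds a library $\Lib$ of $N$ independent files, each uniform on $B$ bits. It is connected to $K$ users by an error-free broadcast link. Before the requests are known, user $k$ stores a function $Z_k$ of the library, of at most $MB$ bits. Each user then requests one file, and the requests become known to everyone. The server broadcasts a message $X$ of at most $RB$ bits, and each user $k$ must recover its file from $(X,Z_k)$.

\subsection{The Symmetric FDS Structure and Three Kinds of Placement}

\begin{definition}[The Symmetric $(K,\alpha,f)$ FDS Structure~\cite{BE}]
For each $S\subseteq[K]$ with $|S|=\alpha$, the library contains $f$ files $W_{1,S},\dots,W_{f,S}$, which form the \emph{class} $S$. User $k$ may request exactly the files in
\[
\F_k=\{W_{i,S}: i\in[f],\ k\in S\}.
\]
We denote its request by $W_{f_k,D_k}$, where $k\in D_k$.
\end{definition}

We assume $1\le\alpha\le K-1$, since $\alpha=K$ is the classical problem, and we allow every $f\ge1$. Then $N=f\binom{K}{\alpha}\ge K$. Each user belongs to $L\coloneqq\binom{K-1}{\alpha-1}$ classes and may request $F\coloneqq fL$ files. As in~\cite{BE}, let
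\[
\delta=\frac{\alpha}{K}=\frac{F}{N},\qquad \gamma=\frac{M}{N},\qquad \gamma_\alpha=\frac{M}{F},\qquad t=K\gamma=\alpha\gamma_\alpha .
\]
We measure memory by the real number $t$.

\begin{definition}[Selfish and Uncoded Placements]
A placement is \emph{selfish} if each $Z_k$ is a function of the files in $\F_k$ only. It is \emph{uncoded} if each $Z_k$ is a subset of the library bits.
\end{definition}

A pair $(t,R)$ is achievable if it lies in the closure of the set of pairs attained, for some $B$, by schemes that serve every demand. We write $\Rus(t)$, $\Rs(t)$ and $\Rany(t)$ for the least achievable load with uncoded selfish, selfish, and unrestricted placement, respectively. Thus $\Rany\le\Rs\le\Rus$. All three functions are non-increasing, vanish for $t\ge\alpha$, and are convex by memory sharing.

The bound of~\cite[Theorem~1]{BE} states that $\Rus\ge\RLB$, where $\RLB$ is the piecewise linear function on $[0,\alpha]$ with corner values
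\begin{equation}\label{eq:RLB}
\RLB(t)=\frac{\binom{\alpha}{t+1}+(K-\alpha)\binom{\alpha-1}{t}}{\binom{\alpha}{t}}
=\frac{\alpha-t}{t+1}+(K-\alpha)\Big(1-\frac{t}{\alpha}\Big),\qquad t\in[0:\alpha].
\end{equation}
The unselfish MAN scheme has load $\RMAN(t)=(K-t)/(t+1)$ for $t\in[0:K]$.

\subsection{Understanding Coded Selfish Placement with an Example for the $(5,3,1)$ Structure}\label{sec:example}

Here there are ten files, and each user is interested in six. Split each file into three subfiles, and let each of its three users store a different pair of them. Split each subfile into six pieces, so that a piece is $1/18$ of a file.

User $k$ lacks $36$ pieces of $\F_k$. Arrange them in a $6\times6$ matrix whose rows and columns are indexed by the classes containing $k$, with row $S$ holding the missing subfile of class $S$. The user also stores the $15$ sums of an entry above the diagonal and its mirror image. Its memory is $M=(72+15)/18=29/6$, so $t=29/12$.

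A user that wants row $D_k$ can now decode it from \emph{column} $D_k$. This column contains one piece of each class containing $k$, whatever the demand. Hence each of the three users of a class needs one piece of that class, and the other two users store that piece. One sum per class serves everyone. The load is $10/18=5/9$, whereas every uncoded selfish scheme needs at least $\RLB(29/12)=7/12$.

\section{Memory-Load Trade-Offs for Selfish Coded Caching}\label{sec:results}

\subsection{Theorem Statements}

\begin{theorem}[Exact Trade-Off under Uncoded Selfish Placement]\label{thm:uncoded}
For every $(K,\alpha,f)$ FDS structure and every $t\in[0,\alpha]$,
\[
\Rus(t)=\RLB(t).
\]
For integer $t$, this load is achieved by an explicit linear scheme over $\mathbb{F}$ with $\binom{\alpha}{t}$ subfiles per file.
\end{theorem}

\begin{proof}
The scheme is given in Section~\ref{sec:uncoded}. The converse is due to~\cite{BE}, and Appendix~\ref{app:BE} recalls its proof.
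\end{proof}

To describe the load when the placement may be coded, let
\begin{equation}\label{eq:Phi}
\Phi(t)\coloneqq\frac{K(1-\gamma_\alpha)}{K\gamma+1}=\frac{K}{\alpha}\cdot\frac{\alpha-t}{t+1}.
\end{equation}
This expression combines the local caching gain of selfish placement with the coding gain of the MAN scheme.

\begin{theorem}[Order Optimality of Selfish Placement]\label{thm:coded}
For every $(K,\alpha,f)$ FDS structure and every $t\in[0,\alpha]$,
\[
\frac14\,\Phi(t)\le\Rany(t)\le\Rs(t)\le\frac92\,\Phi(t).
\]
\end{theorem}

\begin{proof}
The lower bound is proved in Section~\ref{sec:any}. The upper bound follows from the two schemes of Section~\ref{sec:coded}, as shown in Appendix~\ref{app:upper}.
\end{proof}

\begin{theorem}[Sharp Constant for Large Caches]\label{thm:sharp}
Let $\alpha\ge2$. Then
\[
(2-\delta)\,\frac{1-\gamma_\alpha}{\delta}\le\Rs(t)\le\frac{2}{2\gamma_\alpha-1}\cdot\frac{1-\gamma_\alpha}{\delta},
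\]
where the lower bound holds for $0\le\gamma_\alpha\le1$ and the upper bound for $1/2<\gamma_\alpha\le1$. In particular, $\Rs=(2+o(1))(1-\gamma_\alpha)/\delta$ as $\delta\to0$ and $\gamma_\alpha\to1$.
\end{theorem}

\begin{proof}
See Section~\ref{sec:selfish} for the lower bound and Appendix~\ref{app:upper} for the upper bound.
\end{proof}

\subsection{Comments on the Results}

\subsubsection{Coding Gain and the Cost of Selfishness}

Following~\cite{BE}, the coding gain of a selfish scheme with load $R$ is $K(1-\gamma_\alpha)/R$. The last expression in~\eqref{eq:RLB} equals $[(K-\alpha)\gamma+1]\,\Phi(t)$. By Theorem~\ref{thm:uncoded}, the best gain with uncoded selfish placement at an integer $t<\alpha$ is therefore exactly
\[
\frac{K\gamma+1}{(K-\alpha)\gamma+1},
\]
which is less than $1/(1-\delta)$. Coded placement removes this ceiling.

\begin{corollary}\label{cor:gain}
For every $t\in[0,\alpha)$, the optimal selfish coding gain lies between $\frac29(K\gamma+1)$ and $4(K\gamma+1)$. Moreover,
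\[
\frac{\Rs(t)}{\Rany(t)}\le18
\qquad\text{and}\qquad
\frac{\Rus(t)}{\Rs(t)}\ge\frac29\big[(K-\alpha)\gamma+1\big].
\]
\end{corollary}

\begin{proof}
The last expression in~\eqref{eq:RLB} is convex in $t$, so $\RLB(t)\ge[(K-\alpha)\gamma+1]\Phi(t)$ for all real $t\in[0,\alpha]$. All claims now follow from Theorems~\ref{thm:uncoded} and~\ref{thm:coded}.
\end{proof}

For fixed $0<\gamma<\delta<1$, the load $\Rus$ thus grows linearly in $K$, while $\Rs$ stays below $9/(2\gamma)$.

\subsubsection{Comparison with MAN}

By~\cite{BE}, uncoded selfish caching is never better than the MAN scheme for $t\in[0:\alpha-1]$. In contrast, Theorem~\ref{thm:coded} gives $\Rs<\RMAN$ whenever $\frac92(1-\gamma_\alpha)<1-\gamma$. The reversal already occurs for the $(20,12,f)$ structure plotted in~\cite{BE}. There, Proposition~\ref{prop:transpose} below with $s=8$ gives
\[
\Rs(10)\le\frac{20}{27}\ <\ \RMAN(10)=\frac{10}{11}\ <\ \Rus(10)=\frac{50}{33}.
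\]

\begin{remark}
Coding the caches does not always help. For $\alpha=2$ and $1\le t\le2$, the lower bound of Theorem~\ref{thm:sharp} equals $\RLB(t)$, so $\Rs(t)=\Rus(t)=(K-1)(1-t/2)$.
\end{remark}

\section{Proof of Achievability in Theorem~\ref{thm:uncoded}}\label{sec:uncoded}

The points $(0,K)$ and $(\alpha,0)$ are trivially achievable. By memory sharing, it suffices to treat integers $1\le t\le d$, where $d\coloneqq\alpha-1$.

\subsection{Main Proof}

\subsubsection{Cache Placement}

We use the placement of~\cite{BE}. Split $W_{i,S}$ into $\binom{\alpha}{t}$ equal subfiles $W_{i,S,T}$, indexed by the $t$-subsets $T$ of $S$, and store $W_{i,S,T}$ at the users in $T$. Each user stores a fraction $t/\alpha$ of its FDS, as required. The delivery acts separately on each coordinate of the subfiles, so we regard a subfile as one element of $\mathbb{F}$.

\subsubsection{Algebraic Preliminaries}

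Let $V=\mathbb{F}^d$. Choose $v_1,\dots,v_K\in V$ so that any $d$ of them form a basis, for instance $v_k=(1,a_k,\dots,a_k^{d-1})$. Let $\Lambda^r$ be the $r$th exterior power of $V$, which has dimension $\binom{d}{r}$. For $T\subseteq[K]$, put $v_T=\bigwedge_{k\in T}v_k$. The order of the factors is immaterial in characteristic two. We need two standard facts.

First, for any set $U$ of $d$ users, the vectors $v_T$ with $T\subseteq U$ and $|T|=t$ form a basis of $\Lambda^t$.

Second, there is a linear map $\Delta\colon\Lambda^{t+1}\to V\otimes\Lambda^t$ such that
\begin{equation}\label{eq:Delta}
\Delta(x_0\wedge\dots\wedge x_t)=\sum_{i=0}^{t}x_i\otimes\bigwedge_{j\ne i}x_j .
\end{equation}
Indeed, the right side is multilinear. It is also alternating: if $x_p=x_q$ with $p\ne q$, the terms $i=p$ and $i=q$ cancel and all other terms vanish.

\subsubsection{Delivery}

For a user $k$ and a $t$-set $T\subseteq[K]\setminus\{k\}$, let
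\[
w_{k,T}=\begin{cases}W_{f_k,D_k,T}&\text{if }T\subseteq D_k,\\0&\text{otherwise.}\end{cases}
\]
In both cases, every user in $T$ knows $w_{k,T}$. With $Q$ ranging over the $(t+1)$-subsets of $[K]$, define
\[
X_Q=\sum_{k\in Q}w_{k,Q\setminus\{k\}}\in\mathbb{F},\qquad
Y_0=\sum_{Q}X_Q\,v_Q\in\Lambda^{t+1},\qquad
Y_j=\sum_{Q\ni j}X_Q\,v_{Q\setminus\{j\}}\in\Lambda^{t}
\]
for $j\in[K]$. The server sends only $Y_0$ and $Y_{d+1},\dots,Y_K$. The number of symbols sent is
\[
\binom{d}{t+1}+(K-d)\binom{d}{t}=\binom{\alpha}{t+1}+(K-\alpha)\binom{\alpha-1}{t},
\]
so the load is $\RLB(t)$.

\subsubsection{Decoding}

By~\eqref{eq:Delta},
\begin{equation}\label{eq:relation}
\Delta(Y_0)=\sum_Q X_Q\sum_{j\in Q}v_j\otimes v_{Q\setminus\{j\}}=\sum_{j=1}^{K}v_j\otimes Y_j .
\end{equation}
The broadcast therefore determines $\sum_{j=1}^{d}v_j\otimes Y_j$. Since $v_1,\dots,v_d$ is a basis of $V$, this tensor determines $Y_1,\dots,Y_d$. Thus every user $j$ obtains
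\[
Y_j=\sum_{\substack{T\subseteq D_j\setminus\{j\}\\|T|=t}}W_{f_j,D_j,T}\,v_T
\;+\;\sum_{Q\ni j}\ \sum_{k\in Q\setminus\{j\}}w_{k,Q\setminus\{k\}}\,v_{Q\setminus\{j\}} .
\]
In each term of the double sum we have $j\in Q\setminus\{k\}$, so user $j$ can subtract that sum. Because $|D_j\setminus\{j\}|=d$, the vectors $v_T$ in the first sum form a basis of $\Lambda^t$. User $j$ recovers their coefficients, which are exactly its missing subfiles. This completes the proof. \hfill$\square$

\subsection{An Example of the Delivery Scheme}

Consider the $(5,4,1)$ structure with $t=2$, for which~\cite{BE} achieves the load $7/6$ on circular demands. Take $\mathbb{F}=\{0,1,\omega,\omega^2\}$. Let $v_1,v_2,v_3$ be the standard basis, $v_4=(1,1,1)$ and $v_5=(1,\omega,\omega^2)$. In the bases $v_{123}$ of $\Lambda^3$ and $(v_{12},v_{13},v_{23})$ of $\Lambda^2$, the server sends the seven symbols
\begin{align*}
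Y_0&=X_{123}+X_{124}+X_{134}+X_{234}+X_{145}+X_{235}+\omega(X_{135}+X_{245})+\omega^2(X_{125}+X_{345}),\\
Y_4&=(X_{124}+\omega X_{145}+X_{245},\ \ X_{134}+\omega^2X_{145}+X_{345},\ \ X_{234}+\omega^2X_{245}+\omega X_{345}),\\
Y_5&=(X_{125}+X_{145}+X_{245},\ \ X_{135}+X_{145}+X_{345},\ \ X_{235}+X_{245}+X_{345}).
\end{align*}
User~$1$, for instance, computes $Y_1=Y_4+Y_5+(0,0,Y_0)$, in which every $X_Q$ with $1\notin Q$ cancels. The same seven combinations serve every demand.

\section{Selfish Schemes with Coded Placement}\label{sec:coded}

We give two schemes. The first is used for large caches and the second for small caches.

\subsection{The Transposition Scheme}

This scheme extends the example of Section~\ref{sec:example}.

\begin{proposition}\label{prop:transpose}
For every $s\in[0:\alpha]$, a selfish scheme achieves
\[
t=s+\frac{L-1}{2L}(\alpha-s)\le\frac{\alpha+s}{2},\qquad R=\frac{K}{\alpha}\cdot\frac{\alpha-s}{s+1}.
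\]
\end{proposition}

\subsubsection{Cache Placement}

Split $W_{i,S}$ into $\binom{\alpha}{s}$ equal subfiles $W_{i,S,T}$, with $T\subseteq S$ and $|T|=s$, and store $W_{i,S,T}$ at the users in $T$. Split each subfile into $L$ equal pieces $W_{i,S,T}[1],\dots,W_{i,S,T}[L]$.

For each user $k$, fix a bijection $\pi_k$ from the classes containing $k$ to $[L]$. For two classes $S,S'$ containing $k$, define the vector
\[
U_{k,i}(S,S')=\big(W_{i,S,T}[\pi_k(S')]:\ T\subseteq S\setminus\{k\},\ |T|=s\big),
\]
with the sets $T$ in lexicographic order. Each such vector has size $(1-s/\alpha)/L$ files. Row $S$ of the array $U_{k,i}$ is exactly the part of $W_{i,S}$ that user $k$ has not yet stored. For each $i\in[f]$ and each unordered pair $S\ne S'$, user $k$ also stores
\begin{equation}\label{eq:pair}
U_{k,i}(S,S')+U_{k,i}(S',S).
\end{equation}
The placement is selfish, and
\[
M=f\left[L\,\frac{s}{\alpha}+\binom{L}{2}\frac{1-s/\alpha}{L}\right].
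\]
Since $t=\alpha M/(fL)$, this is the stated memory.

\subsubsection{Delivery and Decoding}

For every class $S$ and every $Q\subseteq S$ with $|Q|=s+1$, the server sends
\[
\sum_{k\in Q}W_{f_k,S,Q\setminus\{k\}}[\pi_k(D_k)].
\]
Each user $k\in Q$ stores all terms except its own. It therefore obtains $U_{k,f_k}(S,D_k)$ for every $S\ni k$, including $S=D_k$. Using~\eqref{eq:pair}, it obtains $U_{k,f_k}(D_k,S)$ for every $S\ni k$, and this completes its file. The load is
\[
\frac{\binom{K}{\alpha}\binom{\alpha}{s+1}}{L\binom{\alpha}{s}}=\frac{K}{\alpha}\cdot\frac{\alpha-s}{s+1},
\]
which proves Proposition~\ref{prop:transpose}. \hfill$\square$

\subsection{The Proxy Scheme}

The sums~\eqref{eq:pair} can take up nearly half the size of the FDS, so small caches need another construction. We simulate the unselfish MAN scheme. Where that scheme would have a user store a subfile from outside its FDS, the user instead stores combinations of its own files that can stand in for that subfile.

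\begin{proposition}\label{prop:proxy}
For every $s\in[0:\alpha]$, a selfish scheme achieves $R=\RMAN(s)=(K-s)/(s+1)$ with
\[
t\le s+(1-\delta)\,s\Big(1+\frac{s-1}{\alpha}\Big).
\]
\end{proposition}

For example, when $\delta=0.99$, two percent more memory lets selfish users achieve the MAN load.

\subsubsection{Grouping the Subfiles into Blocks}

The case $s=0$ is trivial, so let $s\ge1$. Split $W_{i,S}$ into $\binom{K}{s}$ equal subfiles $W_{i,S,T}$, now indexed by \emph{all} $s$-subsets $T$ of $[K]$. Call $p=|T\setminus S|$ the \emph{type} of the pair $(S,T)$.

For each type $p\ge1$, define integers $m$ and $c$ by
\[
\alpha-s+p=(m-1)p+c,\qquad 0\le c<p .
\]
Then $2\le m\le\alpha+1\le K$. Also $mp>\alpha-s+p$ and $p\le s$, so
\begin{equation}\label{eq:m}
m>1+\frac{\alpha-s}{p}\ge\frac{\alpha}{s}.
\end{equation}
A \emph{block} of type $p$ is a triple $(A,C,\{P_1,\dots,P_m\})$ in which $A,C,P_1,\dots,P_m$ are pairwise disjoint sets of users with
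\[
|A|=s-p,\qquad |C|=c,\qquad |P_1|=\dots=|P_m|=p .
\]
The collection $\{P_1,\dots,P_m\}$ is unordered, and we fix one numbering of it for each block. The $m$ \emph{members} of the block are the pairs $(S_h,T_h)$ given by
\[
S_h=A\cup C\cup\bigcup_{j\ne h}P_j,\qquad T_h=A\cup P_h,\qquad h\in[m].
\]
They satisfy $|S_h|=\alpha$ and $|T_h|=s$, and they have type $p$.

Conversely, let $(S,T)$ have type $p$. The blocks having it as a member correspond to the partitions of $S\setminus T$ into a set $C$ of size $c$ and $m-1$ unordered sets of size $p$. Their number is positive and depends only on $p$. Split $W_{i,S,T}$ into that many equal packets, and assign one packet to each of these blocks. For each $i\in[f]$, a block then has $m$ packets $w_1,\dots,w_m$ of equal size, where $w_h$ comes from $W_{i,S_h,T_h}$.

\subsubsection{Cache Placement}

A subfile $W_{i,S,T}$ of type $0$ is stored by the users in $T\subseteq S$. For each block and each $i\in[f]$:
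\begin{itemize}
\item each user in $A$ stores $w_1,\dots,w_m$;
\item each user in $C$ stores $\sum_{l}w_l$;
\item each user in $P_j$ stores $\sum_{l\ne j}w_l$ and $\sum_{l\ne j}a_lw_l$.
\end{itemize}
The users in $A\cup C$ belong to every $S_l$, and those in $P_j$ belong to $S_l$ for all $l\ne j$. The placement is therefore selfish.

For the $m$ packets of a block, the users together store $(s-p)m+c+2pm$ packets. By~\eqref{eq:m} and $c\le p-1$, the storage per packet is
\[
s+p+\frac{c}{m}\le s+p+\frac{(p-1)s}{\alpha}\le s+p\Big(1+\frac{s-1}{\alpha}\Big).
\]
The last expression also bounds the storage for type $0$. For a fixed class $S$, the average of $p=|T\setminus S|$ over all $s$-sets $T$ is $(1-\delta)s$. Finally, the family of blocks is invariant under permutations of the users, so all caches have the same size. Hence $t=KM/N$ satisfies the stated bound.

\subsubsection{Constructing the Proxies}

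Let $k\in S\setminus T$. We construct a \emph{proxy} $\widetilde W^{k}_{i,S,T}$, of the same size as $W_{i,S,T}$, such that
\begin{itemize}
\item[(P1)] every user in $T$ can compute the proxy from its cache;
\item[(P2)] user $k$ can compute $W_{i,S,T}$ from the proxy and its cache.
\end{itemize}
For type $0$, take the subfile itself. Otherwise we work packet by packet. Consider a block in which $(S,T)=(S_h,T_h)$. Then either $k\in C$, or $k\in P_j$ for some $j\ne h$. For $l\in[m]$, put
\[
\lambda_l=\begin{cases}1&\text{if }k\in C,\\ a_l-a_j&\text{if }k\in P_j,\end{cases}
\qquad\text{and let}\qquad
\widetilde w=\sum_{l\ne h}\lambda_lw_l .
\]
The packet $\widetilde w$ is a linear combination of $\sum_{l\ne h}w_l$ and $\sum_{l\ne h}a_lw_l$. It is thus known to the users in $P_h$ and in $A$, which gives (P1).

User $k$ knows $\sum_l\lambda_lw_l$. If $k\in C$, it stores this sum. If $k\in P_j$, then $\lambda_j=0$, and the sum is a linear combination of its two stored packets. Since $\lambda_h\ne0$,
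\[
w_h=\lambda_h^{-1}\Big(\sum_l\lambda_lw_l-\widetilde w\Big),
\]
which gives (P2). The proxy is the concatenation of the packets $\widetilde w$ over all blocks having $(S,T)$ as a member.

\subsubsection{Delivery and Decoding}

For every $Q\subseteq[K]$ with $|Q|=s+1$, the server sends
\[
\sum_{k\in Q}\widetilde W^{k}_{f_k,D_k,Q\setminus\{k\}} .
\]
By (P1), each user in $Q$ can remove the terms of the other users. By (P2), user $k$ then recovers $W_{f_k,D_k,T}$ for every $T\not\ni k$. If $k\in T$, then $k\in T\cap D_k$, and user $k$ already stores $W_{f_k,D_k,T}$: either this subfile has type $0$, or $k\in A$ in each of its blocks. The load is $\binom{K}{s+1}/\binom{K}{s}=(K-s)/(s+1)$, which proves Proposition~\ref{prop:proxy}. \hfill$\square$

\section{Proofs of the Information-Theoretic Converses}\label{sec:converse}

Fix a scheme with memory $t<\alpha$ and load $R$. The bounds below are continuous in $t$ and vanish at $t=\alpha$, so they extend to all achievable pairs.

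\subsection{Two Entropy Lemmas}

The first lemma is the successive decoding argument of~\cite{YMA,YMA2}, with arbitrary extra side information.

\begin{lemma}\label{lem:chain}
Let $k_1,\dots,k_m$ be distinct users, and let $V_j\in\F_{k_j}$ be files. Let $G_0,\dots,G_m$ be random variables such that $G_j$ determines $(G_{j-1},Z_{k_j},V_j)$ for each $j\in[m]$. Then
\[
R\ge\sum_{j=1}^{m}H(V_j\mid Z_{k_j},G_{j-1}).
\]
\end{lemma}

\begin{proof}
Let $X$ be the message for a demand in which each $k_j$ requests $V_j$. Since $(X,Z_{k_j})$ determines $V_j$,
\[
H(X\mid G_{j-1})-H(X\mid G_j)\ge I(X;Z_{k_j},V_j\mid G_{j-1})\ge H(V_j\mid Z_{k_j},G_{j-1}).
\]
Summing over $j$ gives the claim.
\end{proof}

For $J\subseteq[K]$, let $\F_J=\bigcup_{j\in J}\F_j$. Suppose that $n=K-|J|\ge\alpha$. The files outside $\F_J$ form an $(n,\alpha,f)$ FDS structure on the users outside $J$. For each $k\notin J$, the set $\F_k$ contains
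\[
F_n\coloneqq f\binom{n-1}{\alpha-1}
\]
of these files. For distinct $k,l\notin J$, the set $\F_k\cap\F_l$ contains $\frac{\alpha-1}{n-1}F_n$ of them. For $n>\alpha$ we have $F_{n-1}=\frac{n-\alpha}{n-1}F_n$.

\begin{lemma}\label{lem:shearer}
For every such $J$ and every random variable $G$,
\begin{align}
\sum_{k\notin J}I(\F_k;G\mid\F_J)&\le\alpha\,H(G\mid\F_J),\label{eq:sh1}\\
\sum_{k,l\notin J,\ k\ne l}H(\F_k\cap\F_l\mid G,\F_J)&\ge\alpha(\alpha-1)\,H(\Lib\mid G,\F_J),\label{eq:sh2}
\end{align}
where the second sum is over ordered pairs.
\end{lemma}

\begin{proof}
Shearer's inequality~\cite{Shearer} says that if each of a finite set of random variables lies in at least $r$ members of a family of subsets, then the entropies of these subsets sum to at least $r$ times the joint entropy. It also holds conditionally. Each file outside $\F_J$ lies in $\alpha(\alpha-1)$ of the sets in~\eqref{eq:sh2}, which proves that inequality. In the same way,
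\[
\sum_{k\notin J}H(\F_k\mid G,\F_J)\ge\alpha H(\Lib\mid G,\F_J).
\]
By independence of the files, $\sum_{k\notin J}H(\F_k\mid\F_J)=\alpha H(\Lib\mid\F_J)$. Subtracting, and using $I(\Lib;G\mid\F_J)\le H(G\mid\F_J)$, gives~\eqref{eq:sh1}.
\end{proof}

\subsection{The Converse for Unrestricted Placement}\label{sec:any}

\begin{proposition}\label{prop:any}
For every $t\in[0,\alpha]$,
\[
\Rany(t)\ge\max\left\{\frac{K(1-\gamma_\alpha)^2}{2(t+2-\gamma_\alpha)},\ \ \frac{K+\alpha-1}{2\alpha-1}\,(1-\gamma_\alpha)\right\}.
\]
\end{proposition}

In this subsection we write $\epsilon=1-\gamma_\alpha$.

\subsubsection{The First Bound}

We choose users and files greedily, with $G_0$ constant and $G_j=(Z_{k_i},V_i)_{i\le j}$. Suppose that $j<K$ users have been chosen. Then $H(G_j)\le j(M+1)$. By~\eqref{eq:sh1} with $J=\emptyset$, one of the $K-j$ remaining users, which we call $k_{j+1}$, satisfies
\[
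I(\F_{k_{j+1}};G_j)\le\frac{\alpha j(M+1)}{K-j}\le\frac{Fj(t+1)}{K-j}.
\]
Here we used $\alpha M=Ft$ and $\alpha/F=K/N\le1$. Conditioning on $Z_{k_{j+1}}$ lowers an entropy by at most $M$. Therefore
\[
H(\F_{k_{j+1}}\mid Z_{k_{j+1}},G_j)\ge F\,h(j),\qquad\text{where } h(x)\coloneqq\epsilon-\frac{x(t+1)}{K-x}.
\]
By subadditivity, some file $V_{j+1}\in\F_{k_{j+1}}$ has $H(V_{j+1}\mid Z_{k_{j+1}},G_j)\ge h(j)$.

The function $h$ is decreasing and concave on $[0,K)$. It has $h(0)=\epsilon$ and vanishes at $x_0=K\epsilon/(t+1+\epsilon)<K$. Lemma~\ref{lem:chain} now gives
\[
R\ge\sum_{j=0}^{\lfloor x_0\rfloor}h(j)\ge\int_0^{x_0}h(x)\,dx\ge\frac{\epsilon x_0}{2}=\frac{K\epsilon^2}{2(t+1+\epsilon)}.
\]

\subsubsection{The Second Bound}

The first bound is quadratic in $\epsilon$ and is too weak for large caches. To improve it, we reveal the whole FDS of each user along with its cache. Let $G_J=((Z_j)_{j\in J},\F_J)$. For $n\in[\alpha:K]$, take a uniformly random set $J$ of size $K-n$ and a uniformly random $k\notin J$, and define
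\[
b_n=\E\,H(\Lib\mid G_J),\qquad z_n=\E\,H(Z_k\mid G_J),\qquad u_n=\E\max_{W\in\F_k}H(W\mid Z_k,G_J).
\]
Put $U_n=\sum_{i=\alpha}^{n}u_i$. Apply Lemma~\ref{lem:chain} to the first $K-\alpha+1$ users of an ordering, with $G_j=G_{\{k_1,\dots,k_j\}}$ and with each $V_j$ a maximizing file. Averaging over orderings gives $R\ge U_K$.

Let $n>\alpha$. Revealing one more user gives
\begin{equation}\label{eq:b}
b_n-b_{n-1}=\E\,I(\Lib;Z_k,\F_k\mid G_J)\le z_n+F_nu_n .
\end{equation}
Next let $l$ be uniform outside $J\cup\{k\}$. Using~\eqref{eq:sh2} and subadditivity in the last step,
\begin{align}
z_n-z_{n-1}&=\E\,I(Z_k;Z_l,\F_l\mid G_J)\notag\\
&\ge\E\,H(\F_k\cap\F_l\mid G_J)-\E\,H(\F_k\cap\F_l\mid Z_k,G_J)\notag\\
&\ge\frac{\alpha-1}{n-1}\Big(\frac{\alpha}{n}\,b_n-F_nu_n\Big).\label{eq:z}
\end{align}
We track the amount by which a user's share of the remaining library entropy exceeds its remaining cache entropy:
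\[
\eta_n\coloneqq\frac{1}{F_n}\Big(\frac{\alpha}{n}\,b_n-z_n\Big).
\]
By~\eqref{eq:b} and~\eqref{eq:z},
\begin{align*}
F_{n-1}\eta_{n-1}
&\ge\frac{\alpha}{n-1}\big(b_n-z_n-F_nu_n\big)-z_n+\frac{\alpha-1}{n-1}\Big(\frac{\alpha}{n}\,b_n-F_nu_n\Big)\\
&=\frac{n+\alpha-1}{n-1}\,F_n\eta_n-\frac{2\alpha-1}{n-1}\,F_nu_n .
\end{align*}
Multiplying by $(n-1)/F_n$, we obtain
\begin{equation}\label{eq:eta}
(n+\alpha-1)\,\eta_n\le(n-\alpha)\,\eta_{n-1}+(2\alpha-1)\,u_n .
\end{equation}

We claim that $(n+\alpha-1)\eta_n\le(2\alpha-1)U_n$ for all $n\in[\alpha:K]$. For $n=\alpha$, every file outside $\F_J$ lies in $\F_k$. Hence $b_\alpha\le z_\alpha+F_\alpha u_\alpha$, that is, $\eta_\alpha\le u_\alpha$. For $n>\alpha$, the claim for $n-1$ gives $(n-\alpha)\eta_{n-1}\le(2\alpha-1)U_{n-1}$, because $0<n-\alpha\le n+\alpha-2$ and $U_{n-1}\ge0$. Then~\eqref{eq:eta} gives the claim for $n$.

Finally, $b_K=N$ and $z_K\le M$, so $\eta_K\ge\epsilon$. Thus $R\ge U_K\ge\frac{K+\alpha-1}{2\alpha-1}\epsilon$, which proves Proposition~\ref{prop:any}. \hfill$\square$

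\subsubsection{Deducing the Lower Bound in Theorem~\ref{thm:coded}}

If $\alpha\ge2t+1$, then $\epsilon\ge(t+1)/(2t+1)$, which is equivalent to $t+1+\epsilon\le2\epsilon(t+1)$. The first bound of Proposition~\ref{prop:any} is then at least $K\epsilon/(4(t+1))=\Phi(t)/4$. If $\alpha<2t+1$, then $2\alpha-1<4(t+1)$, and the second bound is at least $\Phi(t)/4$. \hfill$\square$

\subsection{The Converse for Selfish Placement in Theorem~\ref{thm:sharp}}\label{sec:selfish}

Now assume that the scheme is selfish and that $\alpha\ge2$. For $J\subseteq[K]$ with $n=K-|J|\ge\alpha$, and for $k\notin J$, define
\[
\mu(k,J)=\max_{W\in\F_k}H(W\mid Z_k,\F_J),\qquad
e(k,J)=\frac{H(\F_k\mid Z_k,\F_J)}{F_n},
\]
and
\[
\rho(J)=\min_{\text{requests of }J}\ \ \max_{\text{requests of }[K]\setminus J}H(X\mid\F_J).
\]
Let $\mu_n$, $e_n$ and $\rho_n$ be their averages over all such $J$ and $k$. Then $\rho_K\le R$ and $e_K\ge1-\gamma_\alpha$.

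\subsubsection{Three Inequalities}

Suppose that user $k$ requests a file $W$ attaining $\mu(k,J)$. Since $Z_k$ is a function of $\F_k$,
\begin{equation}\label{eq:selfishMI}
I(X;\F_k\mid\F_J)\ge I(X;W\mid Z_k,\F_J)=\mu(k,J),
\end{equation}
whatever the other requests are.

Fix any requests of $J$, and let every user outside $J$ request a maximizing file. Then~\eqref{eq:sh1} and~\eqref{eq:selfishMI} give $\alpha H(X\mid\F_J)\ge\sum_{k\notin J}\mu(k,J)$. Hence
\begin{equation}\label{eq:s1}
\mu_n\le\frac{\alpha}{n}\,\rho_n .
\end{equation}

Now let $n>\alpha$. Fix any requests of $J$, let $k$ request a maximizing file, and choose the remaining requests so that $H(X\mid\F_{J\cup\{k\}})\ge\rho(J\cup\{k\})$. By~\eqref{eq:selfishMI}, $H(X\mid\F_J)\ge\mu(k,J)+\rho(J\cup\{k\})$. Hence
\begin{equation}\label{eq:s2}
\rho_{n-1}\le\rho_n-\mu_n .
\end{equation}

Finally, let $l\notin J\cup\{k\}$. The files in $\F_l\setminus(\F_k\cup\F_J)$ are independent of $(\F_k,\F_J,Z_k)$, so the chain rule gives
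\[
H(\F_k\mid Z_k,\F_J)=H(\F_k\cap\F_l\mid Z_k,\F_J)+H(\F_k\mid Z_k,\F_{J\cup\{l\}}).
\]
Bounding the first term file by file and averaging, we get
\begin{equation}\label{eq:s3}
(n-1)\,e_n\le(\alpha-1)\,\mu_n+(n-\alpha)\,e_{n-1}.
\end{equation}

\subsubsection{Solving the Recursion}

We show by induction that $(2n-\alpha)e_n\le\alpha\rho_n$. For $n=\alpha$, subadditivity and~\eqref{eq:s1} give $e_\alpha\le\mu_\alpha\le\rho_\alpha$. Let $n>\alpha$ and put $q=2n-2-\alpha>0$. The induction hypothesis and~\eqref{eq:s2} give $q\,e_{n-1}\le\alpha(\rho_n-\mu_n)$. Substitute this in~\eqref{eq:s3} and use the identity $(\alpha-1)q-\alpha(n-\alpha)=(\alpha-2)(n-1)$. Together with~\eqref{eq:s1}, this yields
\[
q\,e_n\le(\alpha-2)\,\mu_n+\frac{\alpha(n-\alpha)}{n-1}\,\rho_n\le\alpha\rho_n\Big(1-\frac{n+\alpha-2}{n(n-1)}\Big).
\]
Since
\[
(n+\alpha-2)(2n-\alpha)-2n(n-1)=(\alpha-2)(n-\alpha)\ge0,
\]
the last bracket is at most $1-2/(2n-\alpha)=q/(2n-\alpha)$. This completes the induction. Taking $n=K$ gives $R\ge(2K/\alpha-1)(1-\gamma_\alpha)$, which is the lower bound of Theorem~\ref{thm:sharp}. \hfill$\square$

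\section{Conclusions}\label{sec:conclusion}

For the symmetric FDS structure, the converse of Brunero and Elia is the exact worst-case load under uncoded selfish placement. Its assumption of uncoded placement cannot be dropped. Users who store linear combinations of their own files obtain a coding gain of order $K\gamma+1$, and their load is within a constant factor of the best load under any placement.

We have not found the exact trade-off under coded placement in general, and we do not claim that the constants in Theorem~\ref{thm:coded} are best possible. Our coded schemes also split the files very finely. It would be useful to reduce this subpacketization, and to learn whether the cost of selfishness remains bounded for demand sets without symmetry.

\appendices

\section{The Converse in Theorem~\ref{thm:uncoded}}\label{app:BE}

For completeness we give a short form of the argument of~\cite{BE}, using the same circular demands. Fix an uncoded selfish scheme. Let $x_s$ be the fraction of library bits stored by exactly $s$ users, for $s\in[0:\alpha]$. Then $\sum_sx_s=1$ and $\sum_ssx_s\le t$.

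Take a uniformly random ordering $(k_1,\dots,k_K)$ of the users. Let $V_j$ be a uniformly random file of the class $\{k_j,\dots,k_{j+\alpha-1}\}$, with indices modulo $K$. These classes are distinct because $\alpha<K$. Apply Lemma~\ref{lem:chain} to each outcome, with $G_j=(Z_{k_i},V_i)_{i\le j}$. Its $j$th term is the fraction of the bits of $V_j$ stored by none of $k_1,\dots,k_j$.

The file $V_j$ is uniformly chosen from the library. Given this choice, the users of its class that follow $k_j$ form a uniform subset of the class of size $m_j=\min\{\alpha-1,K-j\}$. Hence
\[
R\ge\sum_{s=0}^{\alpha}x_s\sum_{j=1}^{K}\frac{\binom{m_j}{s}}{\binom{\alpha}{s}}=\sum_{s=0}^{\alpha}x_s\RLB(s)\ge\RLB(t).
\]
The equality uses $\sum_{i=0}^{\alpha-1}\binom{i}{s}=\binom{\alpha}{s+1}$. The last step is Jensen's inequality, since the piecewise linear function $\RLB$ is convex and decreasing. \hfill$\square$

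\section{The Upper Bounds in Theorems~\ref{thm:coded} and~\ref{thm:sharp}}\label{app:upper}

Both bounds are trivial at $t=\alpha$, so let $t<\alpha$. Proposition~\ref{prop:transpose} gives
\begin{equation}\label{eq:Apoints}
\Rs\Big(\frac{\alpha+s}{2}\Big)\le\frac{K}{\alpha}\cdot\frac{\alpha-s}{s+1},\qquad s\in[0:\alpha].
\end{equation}
For $t\ge\alpha/2$, take $s=\lfloor2t-\alpha\rfloor$. Memory sharing with the point $(\alpha,0)$ gives
\begin{equation}\label{eq:Aline}
\Rs(t)\le\frac{2K(1-\gamma_\alpha)}{s+1}.
\end{equation}
Since $s+1>\alpha(2\gamma_\alpha-1)$, this proves the upper bound of Theorem~\ref{thm:sharp}.

We turn to Theorem~\ref{thm:coded}. Uncoded delivery gives $\Rs(t)\le K(1-\gamma_\alpha)=(t+1)\Phi(t)$, which suffices for $\alpha\le3$. Assume $\alpha\ge4$ and put
\[
\xi=\frac{t+1}{\alpha+1},\qquad\text{so that}\qquad\Phi(t)=\frac{K}{\alpha}\cdot\frac{1-\xi}{\xi}.
\]

\emph{Case 1: $\xi\le11/25$.} Here $t\le11\alpha/25$. For integers $0\le s\le\alpha/5+1$, Proposition~\ref{prop:proxy} gives $\Rs(11s/5)\le K/(s+1)$. Write $5t/11=s+\theta$ with $s$ an integer and $0\le\theta<1$. Both $s$ and $s+1$ are in the above range, so by convexity
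\[
\Rs(t)\le K\Big(\frac{1-\theta}{s+1}+\frac{\theta}{s+2}\Big)=\frac{K(s+2-\theta)}{(s+1)(s+2)}\le\frac{K}{s+\theta+1/2}\le\frac{11}{5}\cdot\frac{K}{t+1}.
\]
The second inequality holds because $(s+2-\theta)(s+\theta+\frac12)\le(s+\frac54)^2\le(s+1)(s+2)$. As $1-\gamma_\alpha\ge14/25$, we obtain $\Rs(t)\le\frac{55}{14}\Phi(t)$. At $\xi=11/25$, the same display gives
\begin{equation}\label{eq:left}
\Rs\le5K/\alpha .
\end{equation}

\emph{Case 2: $\xi\ge3/4$.} Here $2t-\alpha\ge(\alpha-1)/2$. Thus $s=\lfloor2t-\alpha\rfloor$ satisfies $s\ge1$ and $\alpha\le2s+2$, and so
\[
2(t+1)<\alpha+s+3\le3s+5\le4(s+1).
\]
By~\eqref{eq:Aline}, $\Rs(t)\le4\Phi(t)$.

At $\xi=3/4$ we have $2t-\alpha=(\alpha-1)/2$. If $\alpha$ is odd, \eqref{eq:Apoints} gives $\Rs\le K/\alpha$. If $\alpha$ is even, averaging~\eqref{eq:Apoints} over $s=\alpha/2-1$ and $s=\alpha/2$ gives $\Rs\le\frac{K}{\alpha}\big(1+\frac{2}{\alpha(\alpha+2)}\big)$. In both cases, at $\xi=3/4$,
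\begin{equation}\label{eq:right}
\Rs\le\frac98\cdot\frac{K}{\alpha}.
\end{equation}

\emph{Case 3: $11/25\le\xi\le3/4$.} By convexity, \eqref{eq:left} and~\eqref{eq:right} give $\Rs(t)\le\frac{K}{\alpha}\cdot\frac{21-25\xi}{2}$. Since
\[
\frac92\cdot\frac{1-\xi}{\xi}-\frac{21-25\xi}{2}=\frac{(5\xi-3)^2}{2\xi}\ge0,
\]
we conclude that $\Rs(t)\le\frac92\Phi(t)$. \hfill$\square$

\end{document}
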